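\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{res}{Result}
\newenvironment{result}{\begin{mdframed}\begin{res}}{\end{res}\end{mdframed}}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\Merge}{\textnormal{\textsf{Merge}}}
\newcommand{\Build}{\textnormal{\textsf{Build}}}

\title{Finding a Maximal Planar Subgraph in Polylogarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parallel complexity of the maximal planar subgraph problem. The input is a graph $G$, and the task is to find a planar subgraph to which no further edge of $G$ can be added without losing planarity. The problem can be solved sequentially in linear time, and planarity can be tested in logarithmic parallel time. To our knowledge, however, all previous algorithms with polynomially many processors need $n^{\Omega(1)}$ time.

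We prove that the problem is in $\RNC$. The algorithm rests on a Helly-type theorem for planarity. Suppose two disjoint connected graphs are joined by a set of edges whose ends in one of the two graphs lie on a path. If the resulting graph is not planar, then at most six of the joining edges already make it non-planar. The number six is optimal, and no bound holds without the path.

The same algorithm finds maximal outerplanar and maximal $K_4$-minor-free subgraphs. It uses randomness only to compute one depth-first search tree, so all three problems are also in deterministic quasi-$\NC$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many basic graph problems ask for an inclusion-maximal object with a hereditary property. Such problems are easy sequentially, since one can scan the elements and keep each one that preserves the property. Each decision in this scan depends on the earlier ones, and reproducing its output is often $\mathsf{P}$-complete~\cite{Miyano89}. A long line of work therefore asks when \emph{some} maximal object can be found in polylogarithmic time with polynomially many processors. This is known to be possible for independent sets~\cite{KarpW85,Luby86}, induced bipartite subgraphs~\cite{PearsonV93}, induced forests~\cite{Windsor04} (see~\cite{ChenH97} for earlier special cases), and independent sets in hypergraphs of constant rank~\cite{BeameL90,Kelsen92,Harris18}.

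Our subject is the \emph{maximal planar subgraph} problem. Given a graph $G$ with $n$ vertices and $m$ edges, we must find a planar spanning subgraph $H$ such that $H+e$ is non-planar for every $e\in E(G)\setminus E(H)$. The problem generalizes planarity testing, as $H=G$ exactly when $G$ is planar. It is also the usual first step in drawing a non-planar graph with few crossings.

Earlier work gives two kinds of algorithms. \emph{Sequential} algorithms solve the full problem: a series of improvements~\cite{CaiHT93,LaPoutre94} led to linear running time~\cite{Hsu95,Djidjev06}. Fast \emph{parallel} algorithms test planarity and compute an embedding~\cite{JaJaS82,KleinR88,RamachandranR94}, but they do not select a maximal subgraph of a non-planar input. One can combine a parallel test with the generic search procedure of Karp, Upfal and Wigderson~\cite{KarpUW88}, which then takes $O(\sqrt m)$ rounds of tests. Algorithms for hypergraph independent sets~\cite{Kelsen92,BerceaGHS14,Harris18} do not apply directly. They need an explicit list of the forbidden sets, and $G$ may have exponentially many Kuratowski subgraphs of unbounded size.

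This leaves a basic question unanswered: \emph{Can a maximal planar subgraph be found in polylogarithmic time with polynomially many processors?}

\subsection{Our Contributions}\label{sec:results}

We give a positive answer for randomized algorithms.

\begin{result}\label{res:alg}
A maximal planar subgraph of any graph can be found in $\RNC$. Given a depth-first search tree of the graph, one can be found deterministically in $\NC$.
\end{result}

We are not aware of any earlier algorithm for this problem that runs in $n^{o(1)}$ time on polynomially many processors. The main step towards Result~\ref{res:alg} is to find a setting in which non-planarity always has a witness with a constant number of undecided edges.

\begin{result}\label{res:helly}
Let two disjoint connected graphs $A$ and $B$ be joined by a set $S$ of edges whose ends in $B$ lie on a path of $B$. If every choice of at most six edges of $S$ forms a planar graph with $A$ and $B$, then so does all of $S$.
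\end{result}

The closest earlier statement we know is the Kuratowski theorem for tanglegrams of Czabarka, Sz\'ekely and Wagner~\cite{CzabarkaSW19}. It concerns two rooted binary trees whose leaves are joined by a matching, and it gives a witness with four matching edges. In Result~\ref{res:helly} the two sides are arbitrary connected graphs, and edges of $S$ may share ends. In this generality six is optimal, and without the path there is no bound at all (Appendix~\ref{app:discussion}).

Our proof uses the classical connection between planarity and the consecutive-ones property, which underlies the planarity tests of Booth and Lueker~\cite{BoothL76} and of Shih and Hsu~\cite{ShihH99}. It also uses Tucker's list of obstructions to that property~\cite{Tucker72}. We obtain two further consequences.

\paragraph{Other Graph Classes.} Result~\ref{res:helly} remains true with ``outerplanar'' or ``$K_4$-minor-free'' in place of ``planar''. Maximal subgraphs in these two classes can therefore also be found in $\RNC$.

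\paragraph{Deterministic Algorithms.} Depth-first search is in quasi-$\NC$, and hence so are all three problems. We do not prove that they are in $\NC$, although this would follow from an $\NC$ algorithm for undirected depth-first search. We also make no claim of practical efficiency. The algorithm calls a general routine for hypergraphs of rank six and inherits its large polylogarithmic running time.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} For a graph $G$ and disjoint vertex sets $U$ and $W$, we write $G[U]$ for the induced subgraph and $E(U,W)$ for the set of edges between $U$ and $W$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. If $A$ and $B$ are disjoint graphs and $X$ is a set of edges between them, then $A+B+X$ is their union together with the edges in $X$.

An \emph{arc} of a cyclic order is a set of consecutive elements. The empty set and the whole set count as arcs. Thus the complement of an arc is an arc, and a pair is an arc exactly when its elements are adjacent. The \emph{trace} of a set $R$ on a set $X$ is $R\cap X$.

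\subsection{Parallel Subroutines}

We work in the PRAM model. An $\NC$ algorithm is deterministic and uses polylogarithmic time and polynomially many processors. An $\RNC$ algorithm may also use random bits, and a quasi-$\NC$ algorithm is deterministic but may use quasi-polynomially many processors. Connected components, subtree sizes and ancestor relations can all be computed in $\NC$.

A rooted spanning tree of a connected graph $G$ is a \emph{DFS tree} if every edge of $G$ joins a vertex to one of its ancestors. The \emph{rank} of a hypergraph is the largest size of a hyperedge. A set of its vertices is \emph{independent} if it contains no hyperedge.

\begin{proposition}[\cite{RamachandranR94}]\label{prop:test}
Planarity can be tested in $\NC$.
\end{proposition}

\begin{proposition}[\cite{AggarwalA88}]\label{prop:dfs}
A DFS tree of a connected undirected graph can be found in $\RNC$.
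\end{proposition}

\begin{proposition}[\cite{Harris18}]\label{prop:mis}
A maximal independent set of a hypergraph of rank $r$ with $N$ vertices and $M$ hyperedges can be found deterministically in $(\log N)^{2^{r+3}+O(1)}$ time with $\mathrm{poly}(N,M)$ processors.
\end{proposition}

\subsection{The Consecutive-Ones Property}

We state Tucker's theorem for set families.

\begin{proposition}[\cite{Tucker72}]\label{prop:tucker}
Let $\mathcal F$ be a family of subsets of a finite set. There is no linear order in which all members of $\mathcal F$ are intervals if and only if, for some subset $Z$, the traces of $\mathcal F$ on $Z$ include one of the following lists, where $k\ge3$.
\begin{enumerate}[(I)]
\item $Z=\{z_1,\dots,z_k\}$: the pairs $\{z_i,z_{i+1}\}$ for $i<k$, and $\{z_k,z_1\}$.
\item $Z=\{z_1,\dots,z_k,z\}$: the pairs $\{z_i,z_{i+1}\}$ for $i<k$, and $Z\setminus\{z_1\}$ and $Z\setminus\{z_k\}$.
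\item $Z=\{z_1,\dots,z_k,z\}$: the pairs $\{z_i,z_{i+1}\}$ for $i<k$, and $Z\setminus\{z_1,z_k\}$.
\item $Z=\{z_1,\dots,z_6\}$: the sets $\{z_1,z_2\}$, $\{z_3,z_4\}$, $\{z_5,z_6\}$ and $\{z_2,z_4,z_6\}$.
\item $Z=\{z_1,\dots,z_5\}$: the sets $\{z_1,z_2\}$, $\{z_3,z_4\}$, $\{z_1,z_2,z_3,z_4\}$ and $\{z_1,z_4,z_5\}$.
\end{enumerate}
\end{proposition}

We also use standard facts about plane graphs, duality and minors, including Kuratowski's theorem; see~\cite{Diestel}.

\section{Technical Overview}\label{sec:overview}

\paragraph{The Algorithm (Result~\ref{res:alg}).} We divide the vertices into connected parts, find a maximal planar subgraph of each part recursively, and then add a maximal set of edges between the parts. An edge rejected inside a part never needs to be considered again, so all the work lies in the last step. We cannot fix embeddings of the parts before this step, because an edge that does not fit one embedding may fit another.

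Our algorithm never chooses an embedding. Suppose that every obstruction to planarity uses only a constant number of the edges between two parts. Then we can list all obstructions by brute force and solve a hypergraph independent set problem of constant rank. Result~\ref{res:helly} gives such a constant when the edges attach to one part along a path. A DFS tree supplies this path, since every edge that leaves the set of descendants of a vertex $c$ ends at an ancestor of $c$. Taking $c$ to be a centroid keeps the depth of the recursion logarithmic.

\paragraph{Small Obstructions (Result~\ref{res:helly}).} A Kuratowski subgraph of $A+B+S$ may cross between $A$ and $B$ many times, so we do not try to reroute it. Instead, we draw $A$ and $B$ in two discs and study the cyclic order in which the edges of $S$ cross the common boundary. Each side requires certain subsets of $S$ to be arcs, and the graph is planar when one order meets the requirements of both sides.

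Tucker's theorem shows that these requirements can conflict on a large set in essentially one way. There is a cyclic sequence of edges in which each edge is forced to be next to the following one, and this leaves no room for one further edge $g$. The path in $B$ lets us shorten such a conflict. It gives each edge a height, and the edges above any given height must form an arc. If the sequence passes the height of $g$, it does so twice, and those two steps already exclude $g$. If it does not, we find a conflict where the sequence comes closest to $g$.

\section{A Helly-Type Theorem for Planarity}\label{sec:helly}

In this section we prove the following formal version of Result~\ref{res:helly}.

\begin{theorem}\label{thm:helly}
Let $A$ and $B$ be vertex-disjoint connected graphs, and let $S$ be a set of edges between them. Suppose a path $P$ of $B$ contains the end in $B$ of every edge of $S$. If $A+B+S$ is not planar, then $A+B+X$ is not planar for some $X\subseteq S$ with $|X|\le6$.
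\end{theorem}

The path $P$ may consist of a single vertex. We begin by expressing planarity in terms of cyclic orders.

\subsection{Admissible Orders}\label{sec:orders}

From the viewpoint of $A$, an element of $S$ is a \emph{leg}: an edge with one end in $A$ and one free end. Distinct legs have distinct free ends. For $U\subseteq V(A)$, let $S(U)$ be the set of legs attached to vertices of $U$.

\begin{definition}\label{def:admissible}
A cyclic order $\sigma$ of $X\subseteq S$ is \emph{$A$-admissible} if $A$ and the legs in $X$ can be drawn without crossings in a closed disc, so that the drawing meets the boundary exactly in the free ends and these appear in the order $\sigma$.
\end{definition}

The reverse of an admissible order is admissible, and so is its restriction to a subset. We use the same definitions for $B$.

\begin{fact}\label{fact:glue}
For nonempty $X\subseteq S$, the graph $A+B+X$ is planar if and only if some cyclic order of $X$ is both $A$-admissible and $B$-admissible.
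\end{fact}

\begin{proof}
Given such an order, glue the two discs along their boundaries to obtain a drawing on the sphere. Conversely, fix a drawing on the sphere. As $A$ and $B$ are connected, $X$ is a minimal edge cut, so its dual edges form a cycle. This cycle is a simple closed curve that separates $A$ from $B$ and crosses each edge of $X$ once. Its two sides are the required discs.
\end{proof}

A \emph{split} of $A$ is a partition $(U,W)$ of $V(A)$ into two connected sets. Since $A$ is connected, any two disjoint connected sets extend to a split: repeatedly add an unassigned vertex to a side in which it has a neighbor. Define
\[
\RR_A:=\{S(U) : (U,W)\text{ is a split of }A\},
\]
and define $\RR_B$ likewise. Both families are closed under complementation in $S$. The next lemma restates the familiar description of outer-face orders by PQ-trees and PC-trees~\cite{BoothL76,ShihH99}. We need it for all subsets of $S$, and we include a proof in Appendix~\ref{app:orders}.

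\begin{lemma}\label{lem:orders}
Suppose $S$ has an $A$-admissible order. For any $X\subseteq S$ and any cyclic order $\sigma$ of $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sigma$ is $A$-admissible;
\item $R\cap X$ is an arc of $\sigma$ for every $R\in\RR_A$;
\item $\sigma$ is the restriction of an $A$-admissible order of $S$.
\end{enumerate}
The same holds with $B$ in place of $A$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:helly}}

Call $X\subseteq S$ a \emph{witness} if $A+B+X$ is not planar. We are given that $S$ is a witness, and we may assume that $|S|>6$.

Suppose first that $S$ has no $A$-admissible order. Contract $B$ to a single vertex $\beta$. The resulting multigraph is not planar, since removing a small disc around $\beta$ from a drawing on the sphere would give an admissible order. It therefore contains a subdivision of $K_5$ or $K_{3,3}$. This subdivision has at most four edges at $\beta$, and these edges form a witness. The same argument applies with $A$ and $B$ exchanged.

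From now on we assume that $S$ has an admissible order for each side, so that Lemma~\ref{lem:orders} applies to both. The following structure captures all large conflicts between the sides.

\begin{definition}\label{def:ring}
A \emph{ring} of length $k\ge3$ is a set $Y=\{y_1,\dots,y_k,g\}\subseteq S$ of $k+1$ elements in which each pair $\{y_i,y_{i+1}\}$, with indices modulo $k$, is of at least one of the following kinds:
\begin{itemize}
\item an \emph{$A$-link}: its elements are adjacent in every $A$-admissible order of $Y$;
\item a \emph{$B$-link}: it equals $R\cap Y$ for some $R\in\RR_B$.
\end{itemize}
We call these $k$ pairs the \emph{links} of the ring.
\end{definition}

\begin{lemma}\label{lem:ring}
There is a witness of size at most six, or there is a ring.
\end{lemma}

\begin{proof}
Let $\RR:=\RR_A\cup\RR_B$. By Fact~\ref{fact:glue} and Lemma~\ref{lem:orders}, a nonempty set $X$ is a witness exactly when no cyclic order of $X$ makes all traces of $\RR$ on $X$ arcs. Moreover, any pair that is a trace of $\RR$ on a set $Y$ meets one of the two conditions in Definition~\ref{def:ring}.

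Fix $x_0\in S$, and let $\mathcal F$ consist of the members of $\RR$ that do not contain $x_0$. Suppose a linear order of $S\setminus\{x_0\}$ made all members of $\mathcal F$ intervals. Closing it up with $x_0$ would make these sets and their complements arcs. Since $\RR$ is closed under complementation, this contradicts the fact that $S$ is a witness. Hence Proposition~\ref{prop:tucker} gives a set $Z\subseteq S\setminus\{x_0\}$ of one of five types. Note that each member of $\mathcal F$ has the same trace on $Z$ as on $Z\cup\{x_0\}$.
\begin{enumerate}[(I)]
\item The set $Z\cup\{x_0\}$ is a ring with cyclic sequence $z_1,\dots,z_k$ and $g=x_0$.
\item In $Z\cup\{x_0\}$, the complements of the two large traces are $\{z_1,x_0\}$ and $\{z_k,x_0\}$. This set is therefore a ring with cyclic sequence $z_1,\dots,z_k,x_0$ and $g=z$.
\item In $Z$, the complement of the last trace is $\{z_1,z_k\}$. Thus $Z$ is a ring with cyclic sequence $z_1,\dots,z_k$ and $g=z$.
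\item In any cyclic order, at most two adjacent pairs have exactly one element in a given arc. Here three such pairs are required for the arc $\{z_2,z_4,z_6\}$. Thus $Z$ is a witness of size six.
\item Suppose a cyclic order of $Z\cup\{x_0\}$ made all traces arcs. Cutting it at $x_0$ would make the four listed sets intervals, which Proposition~\ref{prop:tucker} rules out. Thus $Z\cup\{x_0\}$ is a witness of size six.\qedhere
\end{enumerate}
\end{proof}

It remains to deal with rings. This is the only step that uses the path $P$.

\begin{lemma}\label{lem:short}
If there is a ring, then there is a witness of size at most five.
\end{lemma}

\begin{proof}
Let $Y=\{y_1,\dots,y_k,g\}$ be a ring of minimum length. We first check that links keep their effect on subsets of $Y$.

\begin{claim}\label{clm:persist}
Let $X\subseteq Y$. The elements of an $A$-link contained in $X$ are adjacent in every $A$-admissible order of $X$. The elements of a $B$-link contained in $X$ are adjacent in every $B$-admissible order of $X$.
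\end{claim}

\begin{proof}
By Lemma~\ref{lem:orders}, an $A$-admissible order of $X$ extends to one of $S$, and hence to one of $Y$. The elements of an $A$-link are adjacent in the latter order and stay adjacent after restriction. A $B$-link contained in $X$ is a trace of $\RR_B$ on $X$, so it is an arc by Lemma~\ref{lem:orders}.
\end{proof}

If $k=3$, then $Y$ itself is a witness by Fact~\ref{fact:glue}, because three elements of a cyclic order on four elements cannot be pairwise adjacent. So assume $k\ge4$. Number the vertices of $P$ in order, and let the \emph{height} $h(x)$ of $x\in S$ be the number of its end in $B$.

\begin{claim}\label{clm:ties}
No $y_i$ has the same height as $g$. Each height is taken by at most two of the $y_i$, and two of them with the same height form a link.
\end{claim}

\begin{proof}
Suppose both links containing some $y_i$ are $A$-links. Then $y_i$ has neighbors $y_{i-1}$ and $y_{i+1}$ in every $A$-admissible order of $Y$. By Lemma~\ref{lem:orders}, every $A$-admissible order of $Y\setminus\{y_i\}$ is a restriction of such an order. Hence $\{y_{i-1},y_{i+1}\}$ is an $A$-link for $Y\setminus\{y_i\}$. The $A$-links that avoid $y_i$ remain $A$-links by Claim~\ref{clm:persist}, and the $B$-links that avoid $y_i$ remain traces of $\RR_B$. We obtain a ring of length $k-1\ge3$, contrary to the choice of $Y$.

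Thus each $y_i$ belongs to a $B$-link $R\cap Y$. Any element of $Y$ with the same height as $y_i$ has the same end in $B$. It therefore lies in $R$, and so it belongs to this link. The claim follows.
\end{proof}

\begin{claim}\label{clm:arcs}
For every $t$ and every $B$-admissible order of a set $X\subseteq S$, the sets $\{x\in X:h(x)\le t\}$ and $\{x\in X:h(x)>t\}$ are arcs.
\end{claim}

\begin{proof}
We may assume that both sets are nonempty. The vertices of $P$ numbered at most $t$ and those numbered above $t$ are then disjoint connected sets. Extend them to a split of $B$. The two sets in the claim are the traces of the corresponding members of $\RR_B$, and Lemma~\ref{lem:orders} applies.
\end{proof}

Call $y_i$ \emph{low} if $h(y_i)<h(g)$ and \emph{high} if $h(y_i)>h(g)$. By Claim~\ref{clm:ties}, each $y_i$ is one or the other. In each of two cases we find a set $X$ of size at most five that has no order admissible for both sides. Such a set is a witness by Fact~\ref{fact:glue}.

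\emph{Case 1: there are both low and high elements.} Going around the ring, we meet two distinct links that each join a low element to a high one. Let $X$ consist of $g$ and the elements of these two links. By Claim~\ref{clm:arcs}, a $B$-admissible order of $X$ consists of three nonempty arcs: the low elements, the high elements, and $\{g\}$. It therefore has exactly one adjacent pair made of a low and a high element. By Claim~\ref{clm:persist}, an order admissible for both sides would have two.

\emph{Case 2: all $y_i$ are high, or all are low.} Reversing $P$ if necessary, assume that all are high. Let $t$ be the smallest height of any $y_i$, and let $Q$ be the set of $y_i$ of height $t$. By Claim~\ref{clm:ties}, $Q$ is a single element or a link. Let $u$ and $u'$ be the elements just before and just after $Q$ in the cyclic sequence. They are distinct because $k\ge4$, and both have height above $t$.

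Let $X:=Q\cup\{u,u',g\}$. By Claim~\ref{clm:persist}, an order of $X$ admissible for both sides must read $u,Q,u',g$ up to reversal. In particular, $u$ and $u'$ are not adjacent. But $\{u,u'\}=\{x\in X:h(x)>t\}$ must be an arc by Claim~\ref{clm:arcs}, a contradiction.
\end{proof}

Lemmas~\ref{lem:ring} and~\ref{lem:short} together prove Theorem~\ref{thm:helly}.

\section{A Parallel Algorithm for Maximal Planar Subgraphs}\label{sec:alg}

We now turn Theorem~\ref{thm:helly} into an algorithm and establish Result~\ref{res:alg}.

\begin{theorem}\label{thm:alg}
There is an $\NC$ algorithm that, given a connected graph $G$ and a DFS tree $T$ of $G$, finds a maximal planar subgraph of $G$ containing $T$. Consequently, a maximal planar subgraph of any graph can be found by a randomized algorithm that never errs, uses polynomially many processors, and runs in polylogarithmic expected time.
\end{theorem}

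\subsection{Merging Two Planar Graphs}

Our first procedure adds a maximal set of edges between two planar graphs.

\begin{mdframed}
\textbf{Algorithm 1:} $\Merge(A,B,S,e)$.

\smallskip\noindent
\textbf{Input:} Disjoint connected planar graphs $A$ and $B$, a set $S$ of edges between them whose ends in $B$ lie on a path of $B$, and an edge $e\in S$.

\noindent
\textbf{Output:} A maximal planar subgraph of $A+B+S$ that contains $A+B+\{e\}$.
\begin{enumerate}
\item For all $X\subseteq S\setminus\{e\}$ with $|X|\le6$ in parallel, test whether $A+B+(X\cup\{e\})$ is planar.
\item Let $\mathcal H$ be the hypergraph on $S\setminus\{e\}$ whose hyperedges are the sets that fail the test.
\item Find a maximal independent set $I$ of $\mathcal H$, and return $A+B+(I\cup\{e\})$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:merge}
$\Merge$ produces the stated output and runs in $\NC$.
\end{lemma}

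\begin{proof}
The empty set is not a hyperedge, since joining two planar graphs by one edge gives a planar graph. We show that a set $J\subseteq S\setminus\{e\}$ is independent in $\mathcal H$ if and only if $A+B+(J\cup\{e\})$ is planar.

If $J$ contains a hyperedge, then this graph has a non-planar subgraph. Conversely, if this graph is not planar, then Theorem~\ref{thm:helly}, applied to $J\cup\{e\}$, gives a witness $X$ of size at most six. The set $X\setminus\{e\}$ is a hyperedge contained in $J$. Hence the maximal independent sets of $\mathcal H$ correspond exactly to the required outputs.

The first step runs $O(|S|^6)$ planarity tests in parallel, and $\mathcal H$ has rank at most six. Propositions~\ref{prop:test} and~\ref{prop:mis} give the complexity bound.
\end{proof}

\subsection{The Recursion}

A \emph{subtree} of $T$ means any connected subgraph of $T$. The words parent, child, ancestor and descendant always refer to $T$. A \emph{centroid} of a subtree $T'$ is a vertex whose removal leaves components with at most $|V(T')|/2$ vertices each. Every tree has a centroid.

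\begin{mdframed}
\textbf{Algorithm 2:} $\Build(T')$.

\smallskip\noindent
\textbf{Input:} A subtree $T'$ of the DFS tree $T$, with vertex set $V'$.

\noindent
\textbf{Output:} A maximal planar subgraph of $G[V']$ that contains $T'$.
\begin{enumerate}
\item If $|V'|=1$, return $T'$. Otherwise, find a centroid $c$ of $T'$.
\item Let $T_1,\dots,T_k$ be the components of $T'-c$ that contain a child of $c$. Let $T_0$ be the component that contains the parent of $c$, if there is one. Write $V_i$ for the vertex set of $T_i$ and $e_i$ for the tree edge from $c$ to $T_i$.
\item For all components in parallel, compute $H_i:=\Build(T_i)$.
\item For all $i\ge1$ in parallel, compute $H_i':=\Merge(H_i,\{c\},E(V_i,\{c\}),e_i)$. Let $H^*$ be the union of the vertex $c$ and the graphs $H_i'$, and let $V^*:=V(H^*)$.
\item If $T_0$ does not exist, return $H^*$. Otherwise, return $\Merge(H^*,H_0,E(V^*,V_0),e_0)$.
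\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:build}
$\Build(T')$ returns a maximal planar subgraph of $G[V']$ that contains $T'$.
\end{lemma}

\begin{proof}
We use induction on $|V'|$. The case $|V'|=1$ is immediate. Otherwise, each $H_i$ is planar and contains $T_i$, and so it is connected.

We first verify that all calls to $\Merge$ have valid inputs. In Step~4 the second graph is a single vertex, which is a path. The graphs $H_i'$ are connected and planar and share only $c$, so $H^*$ is connected and planar.

For Step~5, note that $V^*$ consists of $c$ and its descendants in $V'$. Consider an edge $uw$ with $u\in V_0$ and $w\in V^*$. The vertex $u$ is not a descendant of $w$. Since $T$ is a DFS tree, $u$ is an ancestor of $w$, and hence a proper ancestor of $c$. As $T'$ is connected, the proper ancestors of $c$ in $V'$ form a path in $T_0\subseteq H_0$. This is the path that $\Merge$ requires.

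By Lemma~\ref{lem:merge}, the returned graph $H$ is planar and contains every $H_i$ and every $e_i$. In particular, it contains $T'$.

For maximality, let $f$ be an edge of $G[V']$ that is not in $H$. No edge of $G$ joins $V_i$ to $V_j$ for distinct $i,j\ge1$, because neither end would be an ancestor of the other. Thus $f$ lies inside some $V_i$, or it belongs to the edge set given to one of the calls to $\Merge$. In the first case, $H_i+f$ is non-planar by induction. In the second case, adding $f$ to the output of that call gives a non-planar graph by Lemma~\ref{lem:merge}. Either graph is a subgraph of $H+f$, so $H+f$ is not planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Run $\Build(T)$, which is correct by Lemma~\ref{lem:build}. The recursion has depth $O(\log n)$, and the subtrees at any one depth are disjoint. Each depth requires standard tree computations and two batches of at most $n$ parallel calls to $\Merge$. By Lemma~\ref{lem:merge}, the whole computation is in $\NC$.

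For an arbitrary graph, treat the connected components in parallel and obtain their DFS trees from Proposition~\ref{prop:dfs}. Whether a given tree is a DFS tree can be checked in $\NC$. We can therefore repeat this step until it succeeds, and the final output is always correct.
\end{proof}

\section{Further Consequences}\label{sec:applications}

We now prove the two extensions announced in Section~\ref{sec:results}.

\subsection{Outerplanar and $K_4$-Minor-Free Subgraphs}

Recall that a graph is outerplanar if and only if it contains no subdivision of $K_4$ or $K_{2,3}$~\cite{ChartrandH67}. Every outerplanar graph is $K_4$-minor-free, and every $K_4$-minor-free graph is planar.

\begin{lemma}\label{lem:classes}
Theorem~\ref{thm:helly} remains true if ``planar'' is replaced throughout by ``$K_4$-minor-free'' or by ``outerplanar''.
\end{lemma}

\begin{proof}
Let $F:=A+B+S$, and assume that $|S|>6$. If $F$ is not planar, then Theorem~\ref{thm:helly} gives a suitable set for both classes. The next two claims cover the remaining cases.

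\begin{claim}
If $F$ is planar and has a $K_4$ minor, then $A+B+X$ has a $K_4$ minor for some $X\subseteq S$ with $|X|\le4$.
\end{claim}

\begin{proof}
Fix a plane drawing of $F$ with dual $F^*$. The edges dual to $S$ form a cycle $C$ of $F^*$. Given a set $Z$ of two to four vertices of $C$, keep one edge from each of the $|Z|$ segments into which $Z$ divides $C$, and contract the other edges of $C$. The resulting graph $F^*_Z$ is the dual of $A+B+X$, where $X$ corresponds to the kept edges. A connected plane graph has a $K_4$ minor if and only if its dual does. It therefore suffices to choose $Z$ so that $F^*_Z$ has a $K_4$ minor.

A \emph{piece} is either an edge outside $C$ with both ends on $C$, or a component of $F^*-V(C)$ together with its edges to $C$. Its \emph{attachments} are its vertices on $C$. If some piece has at least three attachments, let $Z$ consist of three of them. If two pieces have two attachments each and these four vertices alternate on $C$, let $Z$ consist of them. In both cases $F^*_Z$ has a $K_4$ minor.

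Otherwise, replace each piece with two attachments by an edge between them, and delete the other pieces. The result is an outerplanar multigraph, which has no $K_4$ minor. The graph $F^*$ is recovered from it by clique-sums of order at most two. Since $K_4$ is $3$-connected, some piece has a $K_4$ minor once its attachments, if there are two, are joined by an edge. Let $Z$ be a pair containing the attachments of this piece. The piece survives in $F^*_Z$, where the two vertices of $Z$ are adjacent.
\end{proof}

\begin{claim}
If $F$ is $K_4$-minor-free but not outerplanar, then $A+B+X$ is not outerplanar for some $X\subseteq S$ with $|X|\le3$.
\end{claim}

\begin{proof}
The graph $F$ contains three internally disjoint paths between two vertices $u$ and $v$, each with an interior vertex. Their interiors lie in distinct components $D_1,D_2,D_3$ of $F-\{u,v\}$. Indeed, a shortest path in $F-\{u,v\}$ between two different interiors would complete a subdivision of $K_4$. It suffices to choose a $u$--$v$ path through each $D_i$ so that the three paths together use at most three edges of $S$.

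Suppose $u$ and $v$ lie on the same side, say in $A$. As $B$ is connected, at most one $D_i$ meets $B$, and that component contains $B$. If its path visits $B$, replace the part between the first and last visits by a path in $B$. The three paths now use at most two edges of $S$.

Suppose instead that $u$ lies in $A$ and $v$ lies in $B$. If $D_i$ lies on one side, its path uses exactly one edge of $S$. Otherwise, $D_i$ contains an edge $ab\in S$ with $a$ in $A$. Extend this edge by a path from $a$ to $u$ in $A$ and a path from $b$ to $v$ in $B$. The resulting path has its interior in $D_i$ and uses one edge of $S$.
\end{proof}

These cases are exhaustive, which proves the lemma.
\end{proof}

Apart from Theorem~\ref{thm:helly}, Section~\ref{sec:alg} uses only the following facts about planar graphs. They include all trees, they are closed under taking subgraphs and under gluing at one vertex, and they can be recognized in $\NC$. Both of our classes share these properties. A graph is outerplanar exactly when adding a vertex adjacent to all others gives a planar graph. It is $K_4$-minor-free exactly when its treewidth is at most two, which can be tested in $\NC$~\cite{BodlaenderH98}. We conclude the following.

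\begin{corollary}\label{cor:classes}
Maximal outerplanar subgraphs and maximal $K_4$-minor-free subgraphs can be found in $\RNC$, and in $\NC$ when a DFS tree is given.
\end{corollary}

\subsection{Deterministic Algorithms}

The algorithm behind Proposition~\ref{prop:dfs} is a deterministic $\NC$ reduction to minimum-weight perfect matching with polynomially bounded integer weights~\cite{AggarwalA88}. Svensson and Tarnawski~\cite{SvenssonT17} showed that this matching problem is in quasi-$\NC$, extending the bipartite result of Fenner, Gurjar and Thierauf~\cite{FennerGT16}. All our other steps are deterministic.

\begin{corollary}\label{cor:det}
Maximal planar, outerplanar and $K_4$-minor-free subgraphs can be found in quasi-$\NC$.
\end{corollary}

\appendix

\section{Admissible Orders: Proof of Lemma~\ref{lem:orders}}\label{app:orders}

The implication (iii)$\Rightarrow$(i) follows by erasing legs.

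For (i)$\Rightarrow$(ii), let $(U,W)$ be a split, and suppose that $S(U)\cap X$ is not an arc of $\sigma$. Then two legs attached to $U$ and two legs attached to $W$ alternate in $\sigma$. Join the first two by a path in $A[U]$ and the other two by a path in $A[W]$. We obtain disjoint curves in the disc whose ends alternate on the boundary, which is impossible.

We prove (ii)$\Rightarrow$(iii) by induction on $|V(A)|$, for all sets of legs. If $A$ is a single vertex, every order is admissible. If $A$ is a single edge, the admissible orders are those in which the legs at each end form an arc, and $\sigma$ extends to such an order. Two cases remain.

\paragraph{The graph $A$ is $2$-connected.} Take a disc drawing of $A$ with all the legs in $S$. The legs lie in the outer face of $A$, which is bounded by a cycle $C$. Group the legs by their vertex on $C$. Keeping the drawing of $A$, we can redraw the legs in any order in which the groups are arcs that follow the order of $C$. The order within each group is arbitrary, and we may also reflect the drawing.

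Any partition of $C$ into two paths extends to a split of $A$. By (ii), the nonempty traces of the groups on $X$ are therefore arcs of $\sigma$. So is the union of any two of these traces that are consecutive along $C$. Hence they appear in $\sigma$ in the order of $C$ or in its reverse, and $\sigma$ extends to one of the admissible orders just described.

\paragraph{The graph $A$ has a cut vertex $z$.} Let $U$ be the vertex set of a component of $A-z$. Put $A_1:=A[U\cup\{z\}]$, $A_2:=A-U$ and $R:=S(U)$. Both $A_1$ and $A_2$ are connected, planar and smaller than $A$, and $R\in\RR_A$. Every split of $A_i$ extends to a split of $A$ by adding the remaining vertices to the side of $z$.

If $R=\emptyset$ or $R=S$, then all legs attach to one of the two graphs. Apply induction to that graph. Then insert a drawing of the other graph, with $z$ on its outer face, into a face incident with $z$.

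Otherwise, introduce a new leg $*$ at $z$. Give $A_1$ the legs $S_1:=R\cup\{*\}$, and give $A_2$ the legs $S_2:=(S\setminus R)\cup\{*\}$. Each $S_i$ has an $A_i$-admissible order. To see this, take a disc drawing of $A$ with all its legs, and draw $*$ along a path from $z$ through the other graph and out along one of that graph's legs in $S$.

We next define orders $\sigma_1$ and $\sigma_2$ on subsets of $S_1$ and $S_2$. If $X$ meets both $R$ and $S\setminus R$, obtain $\sigma_1$ from $\sigma$ by replacing the arc $X\setminus R$ with $*$. Obtain $\sigma_2$ by replacing the arc $X\cap R$ with $*$. If $X$ is contained in $R$ or in $S\setminus R$, use $\sigma$ for the corresponding graph and the empty order for the other.

Each $\sigma_i$ satisfies (ii) for $A_i$. Indeed, consider a split of $A_i$, and let $U'$ be the side that avoids $z$. Then $S(U')\in\RR_A$, so $S(U')\cap X$ is an arc of $\sigma$. This arc is disjoint from any replaced arc, so it is an arc of $\sigma_i$, as is its complement.

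By induction, $\sigma_i$ extends to an $A_i$-admissible order of $S_i$. Write this order as $(\alpha_i,*)$, where $\alpha_i$ is a linear order. Place the two discs side by side, join the two copies of $*$ into one edge, and contract that edge. This gives a disc drawing of $A$ with its legs in the cyclic order $(\alpha_1,\alpha_2)$, which extends $\sigma$. \qed

\section{Further Discussion of Theorem~\ref{thm:helly}}\label{app:discussion}

\paragraph{The constant six is optimal.} Partition the vertices of $K_5$ into an edge $A$ and a triangle $B$, and let $S$ be the six edges between them. The triangle has a spanning path. Deleting any one edge from $K_5$ leaves a planar graph, so the only witness is $S$ itself.

\paragraph{The path is necessary.} For $k\ge3$, let $A$ be a star with center $a$ and leaves $a_1,\dots,a_k$. Let $B$ be a star with center $b$ and leaves $b_1,\dots,b_k$. Let $S$ consist of the edge $ab$ and the edges of the cycle $a_1b_1a_2b_2\cdots a_kb_k$.

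The paths $a_1aa_2$ and $b_1bb_2$ have alternating ends on this cycle. In any plane drawing, $a$ and $b$ must therefore lie on opposite sides of it, and so $A+B+S$ is not planar. Without $ab$, the graph can be drawn with $a$ inside the cycle and $b$ outside. Deleting any edge of the cycle from this drawing merges a face containing $a$ with a face containing $b$, which makes room for $ab$. Hence all $2k+1$ edges of $S$ are needed.

\paragraph{Relation to the circular-ones property.} Lemma~\ref{lem:ring} passes from linear to cyclic orders by the standard device of complementing the sets that contain a fixed element. Safe~\cite{Safe20} gives the complete list of minimal obstructions for cyclic orders, and our rings correspond to the infinite family in that list. Lemma~\ref{lem:short} shows that a path on one side makes the large members of this family redundant.

\end{document}
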